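# THE HEIGHT OF THE HOT SPOTS OF PLANAR CATALYTIC SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

We consider catalytic super-Brownian motion in the plane. The catalyst is an ordinary super-Brownian motion, and the reactant branches only where it meets the catalyst. The reactant has a smooth density away from the catalyst, but simulations show high peaks, the "hot spots," next to it.

We determine the height of these peaks. At a fixed time and in every sufficiently large disc, the maximum of the density at parabolic distance at least $r$ from the catalyst is almost surely asymptotic to $(\log 1/r)^4/(4\pi^4)$. The maximal average over discs of radius $r$ is four times as large. Both results rest on a limit shape theorem for the pairs of local densities of the two populations. The shape is given by the unit ball of the Grushin plane.

## 1. Introduction.

Planar super-Brownian motion has singular states, but only barely so. The mass of a small disc of radius $r$ is at most of order $r^2(\log 1/r)^2$, uniformly in its location (see [11]). Logarithmic corrections of this kind are typical of critical dimensions. The maximal thickness has been identified for the occupation measure of planar Brownian motion [6] and for critical branching Brownian motion in four dimensions [1]. In both cases it results from a balance between the large deviations at one point and the number of available points.

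Less is known when populations interact. A basic example is the catalytic super-Brownian motion of Dawson and Fleischmann [3], in which one super-Brownian motion, the "catalyst," supplies the branching rate of a second population, the "reactant." Fleischmann and Klenke [8] proved that the planar reactant has a density, which solves the heat equation off the catalyst. In simulations this density has conspicuous peaks. Delmas and Fleischmann [5] studied these hot spots through the collision local time of the two populations. They constructed collision measures at fixed times and showed that these have carrying dimension two. Their results describe where the populations interact. The height of the peaks remained undetermined, and we know of no later result on it.

Here we answer this question in the plane. With unit branching rates and Lebesgue initial states, the reactant density $\xi_t$ satisfies, almost surely for every sufficiently large disc $D$,

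$$\sup\{\xi_t(x):x\in D,\ \operatorname{dist}_t(x)\ge r\}\sim\frac{(\log 1/r)^4}{4\pi^4},\qquad r\downarrow0,$$

where $\operatorname{dist}_t$ is the parabolic distance to the catalyst. We also identify all pairs of extreme values that the local averages of catalyst and reactant take at a common point.

The proof follows the two local densities as functions of the logarithm of the scale. At high densities they behave like a catalytic Feller diffusion. We condition first on the catalyst and measure the branching of the reactant by the integrated catalyst mass. This is the time change used for the nonspatial model by Greven, Popovic and Winter ([9], Proposition 4.4). A diffusion in the logarithmic scale also appears in the work of Dunlap and Gu [7] on planar stochastic heat equations. Our upper bound is a compactness argument of Strassen's type [12]. The lower bound selects a location scale by scale, using a Gaussian comparison with branching random walk of the kind found in [2]. A further argument opens a hole in the catalyst at the selected location.

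*Outline.* Section 2 fixes notation and Section 3 introduces the model. The results are stated in Section 4. Sections 5 and 6 give uniform estimates and a Gaussian approximation across a bounded number of scales. Sections 7 and 8 derive upper and lower bounds from them. Section 9 proves the limit shape theorem and the existence of hot spots, and Section 10 treats the density.

## 2. Preliminaries on kernels and the Grushin metric.

*Kernels.* Let $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$, with semigroup $P_t$, and let

$$q_t(x):=\frac{t}{\pi(t+|x|^2)^2},\qquad x\in\mathbb R^2.$$

The probability densities $q_t$ and $q_{t'}$ are comparable when $t$ and $t'$ are. We also have the elementary bounds

$$p_t+\sqrt t\,|\nabla p_t|+t|\partial_tp_t|\le Cq_t,\qquad q_s*q_t\le Cq_{s+t},\qquad q_t(x)\le C\Big(1+\frac{|x-y|^2}{t}\Big)^2q_t(y).\tag{2.1}$$

*The metric.* For $z\in[0,\infty)^2$ put

$$\Sigma(z):=\frac2{\sqrt\pi}\operatorname{diag}\big(\sqrt{z_1},\sqrt{z_1z_2}\big).$$

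Let $d$ be the Riemannian distance on $Q:=(0,\infty)^2$ for which a vector $v$ at $z$ has length $|\Sigma(z)^{-1}v|$. In the coordinates $u=\sqrt{\pi z_1}$, $w=\pi\sqrt{z_2}$ this is the Grushin metric $du^2+u^{-2}dw^2$. Its unit ball about the origin will turn out to be

$$\mathcal K:=\Big\{\Big(\frac{u^2}{\pi},\frac{w^2}{\pi^2}\Big):\ u=\frac{\sin\alpha}{\alpha},\ \ 0\le w\le\frac{2\alpha-\sin2\alpha}{4\alpha^2},\ \ \alpha\in[0,\pi]\Big\},$$

with the values at $\alpha=0$ defined by continuity. The upper bound on $w$ has derivative $\alpha^{-3}\cos\alpha\,(\sin\alpha-\alpha\cos\alpha)$, so it is largest at $\alpha=\pi/2$. Hence

$$\max_{z\in\mathcal K}z_2=\frac1{\pi^4},\qquad\max_{z\in\mathcal K,\ z_1=0}z_2=\frac1{4\pi^4}.\tag{2.2}$$

*A Gaussian field.* For $m\in\mathbb N$ let

$$\Phi_m(\zeta):=\int_0^m\exp\big(-\tfrac14|\zeta|^2e^{2\sigma}\big)\,d\sigma=2\pi\int_{e^{-2m}}^1p_{2t}(\zeta)\,dt.$$

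We write $W=W_m$ for the centered $\mathbb R^2$-valued Gaussian field on $\mathbb R^2$ whose two coordinates are independent, each with covariance $\Phi_m(\zeta-\zeta')/4$.

*Notational conventions.* We write $\mu(\varphi)=\int\varphi\,d\mu$. The open disc of radius $r$ about $x$ is $B(x,r)$. For sets, $|\cdot|$ denotes area, length or cardinality. The constants $c,C$ may change from line to line. Points of random compact sets are always chosen lexicographically first.

## 3. Catalytic super-Brownian motion.

### 3.1. *Definition of the model.*

A *super-Brownian motion with branching measure* $\nu(dt,dy)$ is a continuous measure-valued Markov process $Y$ such that

$$\mathbb E\big[e^{-Y_{s'}(\varphi)}\,\big|\,Y_t,\ t\le s\big]=e^{-Y_s(v(s,\cdot))}$$

for $s\le s'$ and measurable $0\le\varphi\le Cq_1$. Here $v\ge0$ solves $v(t,\cdot)=P_{s'-t}\varphi-G(v^2)(t,\cdot)$, where

$$Gf(t,y):=\int_{(t,s']\times\mathbb R^2}p_{t'-t}(y'-y)f(t',y')\,\nu(dt',dy').\tag{3.1}$$

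DEFINITION 3.1 (Catalyst and reactant [3]). Fix $a,b>0$.

- The catalyst $\rho$ has branching measure $dt\,dy$ and initial state $a\,dy$.
- Given $\rho$, the reactant $X$ has branching measure $\eta(dt,dy):=dt\,\rho_t(dy)$ and initial state $b\,dy$.

Let $S$ be the closed support of $\eta$, and put

$$\operatorname{dist}_t(x):=\inf\{|x-y|\vee|t-s|^{1/2}:(s,y)\in S\}.$$

### 3.2. *Known properties.*

The law of $(\rho,X)$ is invariant under spatial translations. It is also invariant under scaling time, area and mass by a common factor. We may therefore take $t=1$ in all proofs.

By [8], there is almost surely a smooth function $\xi\ge0$ on $((0,\infty)\times\mathbb R^2)\setminus S$ which solves $\partial_t\xi=\frac12\Delta\xi$. For each fixed $t>0$, almost surely $\xi_t$ is defined Lebesgue almost everywhere and is a density of $X_t$.

Given $\rho_s$, the future of the catalyst is a Poisson sum of clusters with intensity $\int\rho_s(dx)\mathbb N_x$. The $\mathbb N_x$-measure of the clusters that survive for time $t$ is $1/t$ (see [10]). By Theorem 3.3 of [4], for $R>2\sqrt t$,

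$$\mathbb N_x\big(\text{the cluster charges }B(x,R)^c\text{ by time }t\big)\le Ct^{-1}e^{-R^2/Ct}.\tag{3.2}$$

### 3.3. *The local densities.*

DEFINITION 3.2 (Densities at scale $j$). For integers $j\ge0$ let $r_j=e^{-j}$, $\tau_j=r_j^2$, $s_j=1-\tau_j$ and $\mathcal F_j=\sigma(\rho_s,X_s:s\le s_j)$. Put

$$A_j(x):=\rho_{s_j}\big(p_{\tau_j}(\cdot-x)\big),\qquad B_j(x):=X_{s_j}\big(p_{\tau_j}(\cdot-x)\big),\qquad Z^k_j(x):=\Big(\frac{A_j(x)}{k^2},\frac{B_j(x)}{k^4}\Big).$$

We omit the superscript $k$ when it is fixed. Both $A_j(x)$ and $B_j(x)$ are martingales in $j$. Their means are $a$ and $b$, and their variances are $aj/\pi$ and $abj/\pi$.

## 4. Results.

### 4.1. *Hot spots and their height.*

Fix $t>0$. Call a point *hot* if each of its neighborhoods $D$ satisfies

$$\limsup_{r\downarrow0}\ \sup_{x\in D}\frac{X_t(B(x,r))}{r^2(\log1/r)^4}>0.$$

The hot points form a closed set $\mathcal H_t$.

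THEOREM 1 (Hot spots exist). *Almost surely $\mathcal H_t$ is a nonempty subset of the support of $\rho_t$. Each nonempty open set meets it with positive probability.*

In particular, the following results apply almost surely to all sufficiently large discs about the origin.

THEOREM 2 (Limit shape). *Almost surely, for every bounded open set $D$ that meets $\mathcal H_t$,*

$$\Big\{\Big(\frac{\rho_t(B(x,r))}{\pi r^2(\log1/r)^2},\ \frac{X_t(B(x,r))}{\pi r^2(\log1/r)^4}\Big):x\in D\Big\}\longrightarrow\mathcal K$$

*in Hausdorff distance as $r\downarrow0$.*

By (2.2) we obtain the maximal local average of the reactant.

COROLLARY 4.1. *Almost surely, for every such $D$,*

$$\lim_{r\downarrow0}\ \sup_{x\in D}\frac{X_t(B(x,r))}{\pi r^2(\log1/r)^4}=\frac1{\pi^4}.$$

This value is attained where the catalyst is also thick, with average $4\pi^{-3}(\log1/r)^2$. Requiring the catalyst to be absent costs a factor of four.

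THEOREM 3 (Height of the density). *Almost surely, for every bounded open set $D$ that meets $\mathcal H_t$,*

$$\lim_{r\downarrow0}\frac{\sup\{\xi_t(x):x\in D,\ \operatorname{dist}_t(x)\ge r\}}{(\log1/r)^4}=\frac1{4\pi^4}.$$

### 4.2. *Paths of the local densities.*

Theorem 2 rests on two propositions. Call an absolutely continuous path $\gamma:[0,1]\to[0,\infty)^2$ *admissible* if $\gamma(0)=0$ and $\gamma'=\Sigma(\gamma)f$ for some $f$ with $\int_0^1|f|^2\le1$.

PROPOSITION 4.2 (Limit paths are admissible). *Almost surely the following holds. If $k_n\to\infty$ and $|x_n|\le k_n$, then the paths $t\mapsto Z^{k_n}_{\lfloor tk_n\rfloor}(x_n)$ have a subsequence that converges uniformly on $[0,1]$ to an admissible path.*

PROPOSITION 4.3 (Steering). *Let $\mathcal C\subset Q$ be compact and $\varepsilon\in(0,1)$. There are $c>0$ and $k_0$ such that the following holds for $k\ge k_0$, $a\le k^2$, $b\le k^4$ and $0\le i<j\le k$. For any $\mathcal F_i$-measurable $x$ and $z$ with $|x|\le k-3$ and $z\in\mathcal C$, there is an $\mathcal F_j$-measurable $y$ with $|y-x|\le3r_i$ and*

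$$\mathbb P\Big\{Z_i(x)\in\mathcal C,\ \ d(Z_i(x),z)\le\frac{j-i}{k}-\varepsilon,\ \ |Z_j(y)-z|>\varepsilon\Big\}\le e^{-ck}.$$

### 4.3. *Extensions and remaining questions.*

If the branching measures of catalyst and reactant are multiplied by $\kappa_1$ and $\kappa_2$, then $(\rho/\kappa_1,X/(\kappa_1\kappa_2))$ has unit rates. The constants in Corollary 4.1 and Theorem 3 are then multiplied by $\kappa_1\kappa_2$. We do not decide whether $\mathcal H_t$ is the whole support of $\rho_t$, or of the collision measure of [5]. Our method does not cover dimension three.

## 5. Proof of uniform estimates.

In this section and the next, $k$ is large, $a\le k^2$ and $b\le k^4$. No constant depends on $a$ or $b$.

LEMMA 5.1 (Exponential moments). *Let $Y$ be the catalyst, or the reactant conditioned on $\rho$. Fix $x$, $s\le s'$ and $\tau>0$, and put $H(t,y)=q_{s'+\tau-t}(y-x)$. Suppose that $G(H^2)\le\Gamma H$ on $[s,s']\times\mathbb R^2$. Let $|\varphi|\le\lambda H(s',\cdot)$ and $h(t,\cdot)=P_{s'-t}\varphi$. There is an absolute constant $c_0$ such that, if $\lambda\Gamma\le c_0$, then*

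$$\Theta:=\log\mathbb E\big[\exp\{Y_{s'}(\varphi)-Y_s(h(s))\}\,\big|\,Y_t,\ t\le s\big]$$

*satisfies*

$$\Theta\le C\lambda^2\Gamma\,Y_s(H(s)),\qquad\big|\Theta-Y_s\big(G(h^2)(s)\big)\big|\le C\lambda^3\Gamma^2\,Y_s(H(s)).$$

*For the catalyst one may take $\Gamma=Cn$, where $n:=1+\log(1+(s'-s)/\tau)$.*

PROOF. By (2.1), $|h|\le C\lambda H$. For small $\lambda\Gamma$, the map $v\mapsto h+G(v^2)$ is a contraction on a ball of radius $C\lambda$ in the norm $\sup|v|/H$. Its fixed point satisfies

$$|v-h|\le C\lambda^2\Gamma H,\qquad|v-h-G(h^2)|\le C\lambda^3\Gamma^2H.$$

The same iteration applies to $\beta_1\varphi^++\beta_2\varphi^-$ for complex $|\beta_1|,|\beta_2|<2$, and its limit is holomorphic in $\beta$. For $\beta_1,\beta_2\le0$, the function $\exp Y_s(v(s))$ is the conditional Laplace transform of the nonnegative pair $(Y_{s'}(\varphi^+),Y_{s'}(\varphi^-))$. Its derivatives at zero are thus the moments of this pair, and the identity extends to the polydisc. Taking $\beta=(1,-1)$ gives $\Theta=Y_s(v(s)-h(s))$.

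The last assertion follows from $q_t^2\le q_t/(\pi t)$ and (2.1). $\square$

Call a measure $\nu$ *$k$-regular* if, for $0\le s\le3$, $0<r\le1$ and $y\in\mathbb R^2$,

$$\nu\big([s,s+r^2]\times B(y,r)\big)\le L_0r^4\big(k+\log(1/r)+\log(2+|y|)\big)^2,$$

where $L_0$ is a sufficiently large absolute constant.

LEMMA 5.2 (Regularity of the medium).

(i) *The measure $\eta$ is $k$-regular with probability at least $1-e^{-20k}$.*

(ii) *Let $\nu$ be $k$-regular, $|x|\le k^2$, $e^{-3k}\le\tau\le1$, $0\le t\le s'\le2$ and $T=s'+\tau$. For every $y$,*

$$\int_{(t,s']\times\mathbb R^2}q_{t'-t}(y'-y)\,q_{T-t'}(y'-x)^2\,\nu(dt',dy')\le Ck^2\Big(1+\log\frac{T-t}{\tau}\Big)q_{T-t}(y-x).$$

*For $\varepsilon\le1/2$, the times $t'\le t+\varepsilon(T-t)$ contribute at most $C\sqrt\varepsilon\,k^2q_{T-t}(y-x)$.*

Thus $\Gamma=Ck^2n$ is allowed for the reactant in a $k$-regular medium.

PROOF. (i) It suffices to treat $r=2^{-l}$, $s\in r^2\mathbb Z$ and $y\in r\mathbb Z^2$. With $\lambda=c/(1+l)$, Lemma 5.1 gives

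$$\mathbb E\exp\{\lambda r^{-2}\rho_t(B(y,r))\}\le e^{C\lambda a},\qquad t\le4.$$

By Jensen's inequality the same bound holds for averages over $t$. Hence

$$\mathbb P\big\{r^{-4}\eta([s,s+r^2]\times B(y,r))>Ca+M/\lambda\big\}\le e^{-M}.$$

Take $M=30(k+l+\log(2+|y|))$ and sum over $l,s,y$.

(ii) Cut $(t,T)$ at its midpoint, and cut each half dyadically toward its outer endpoint. On each resulting interval $I$, the length $|I|$ is comparable to $(t'-t)\wedge(T-t')$. The integrand therefore varies by a bounded factor on each box $I\times B(y',|I|^{1/2})$. Moreover,

$$q_{T-t'}(y'-x)\log^2(2+|y'|)\le Ck^2/(T-t').$$

Regularity and the convolution bound in (2.1) show that $I$ contributes at most

$$C\big(k+\log(1/|I|)\big)^2\,q_{T-t}(y-x)\int_I\frac{dt'}{T-t'}.$$

For the $l$th interval in the left half this is at most $C2^{-l}(k+l)^2q_{T-t}(y-x)$. In the right half, at most $C(1+\log((T-t)/\tau))$ intervals meet $(t,s']$. Each has length at least $c\tau$ and contributes at most $Ck^2q_{T-t}(y-x)$. Summing gives both claims. $\square$

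LEMMA 5.3 (Concentration). *Let $|x|\le k^2$, $e^{-3k}\le\tau\le1$, $0\le s\le s'\le2$ and $|\varphi|\le q_\tau(\cdot-x)$. With $n$ as in Lemma 5.1, and with probability at least $1-Ce^{-20k}$,*

$$|\rho_{s'}(\varphi)-\rho_s(P_{s'-s}\varphi)|\le Ck^{3/2}n^{1/2},\qquad|X_{s'}(\varphi)-X_s(P_{s'-s}\varphi)|\le Ck^{7/2}n^{1/2}.$$

PROOF. Note that $n\le4k$. Apply Lemma 5.1 to $\pm\lambda\varphi$. Use $\lambda=ck^{-1/2}n^{-1/2}$ for the catalyst, and $\lambda=ck^{-5/2}n^{-1/2}$ for the reactant in a $k$-regular medium. If

$$\rho_s(H(s))\le Ck^2,\qquad X_s(H(s))\le Ck^4,\tag{5.1}$$

then $\Theta\le Ck$, and Markov's inequality gives the claim. Condition (5.1) holds at $s=0$. The resulting estimate for $s=0$ in turn gives (5.1) at any fixed $s$, with the required probability. $\square$

PROPOSITION 5.4 (Uniform estimates). *There is an absolute constant $L\ge1$ such that, with probability at least $1-e^{-5k}$, the measure $\eta$ is $k$-regular and the following hold for all $0\le i\le j\le k$ and $|x|\le k$.*

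(a) *$Z_j(x)\in[0,L]^2$. For $s\in\{s_j,1+\tau_j/2\}$ we have $\rho_s(q_{\tau_j}(\cdot-x))\le Lk^2$ and $X_s(q_{\tau_j}(\cdot-x))\le Lk^4$.*

(b) *$|Z_j(x)-Z_i(x)|\le L\sqrt{(j-i+1)/k}$.*

(c) *If a disc $D$ has radius in $[r_j/k,r_j]$ and center within $kr_j$ of $x$, then for $s\in\{s_j,1\}$,*

$$\Big|\Big(\frac{\rho_s(D)}{k^2|D|},\frac{X_s(D)}{k^4|D|}\Big)-Z_j(x)\Big|\le k^{-1/4}.$$

(d) *For such $D$ and every interval $I\subset[s_j,1]$ with $|I|\ge\tau_j/k$,*

$$\Big|\frac{\eta(I\times D)}{|I||D|}-A_j(x)\Big|\le k^{7/4}.$$

PROOF. First fix $i,j,x,D$. Lemma 5.3 gives (a) and (b).

For (c), fix any $s\in[s_j,1]$, and put $\varphi=\mathbf 1_D/|D|$ and $l=(j-\lceil5\log k\rceil)^+$. Lemma 5.3 gives

$$|\rho_s(\varphi)-\rho_{s_l}(P_{s-s_l}\varphi)|+|A_j(x)-A_l(x)|\le Ck^{3/2}\sqrt{\log k}.$$

If $l=0$, the two quantities at time $s_l$ both equal $a$. Otherwise $r_j\le k^{-5}r_l$, and (2.1) gives

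$$|P_{s-s_l}\varphi-p_{\tau_l}(\cdot-x)|\le Ck^{-4}q_{\tau_l}(\cdot-x).$$

In either case, using (a), the variable $V_s:=k^{-2}|\rho_s(\varphi)-A_j(x)|$ is at most $k^{-1/3}$ outside an event of probability $Ce^{-20k}$. The reactant is treated identically.

For (d), note that $\mathbb EV_s^2\le C$. By Cauchy–Schwarz, the average of $V_s\mathbf 1\{V_s>k^{-1/3}\}$ over $s\in[s_j,1]$ has mean at most $Ce^{-10k}$. Outside an event of probability $Ck^2e^{-10k}$, this average is at most $k^{-2}$. The average of $V_s$ over every permitted $I$ is then at most $k^{-1/3}+k^{-1}$.

Now enlarge the ranges of $x$, the centers and the radii by a factor of two, and take a union bound over grids of mesh $r_jk^{-3}$. There are at most $k^Ce^{2k}$ cases. By (2.1), (a) extends to all $x$ and gives $|\nabla Z_j|\le C/r_j$. Every disc lies between two grid discs whose areas have ratio $1+O(k^{-2})$. So the remaining estimates extend as well. $\square$

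Applying (c) with the same disc at two points gives

$$|Z_j(x)-Z_j(y)|\le2k^{-1/4}\qquad\text{if }|x|,|y|\le k\text{ and }|x-y|\le kr_j.\tag{5.2}$$

## 6. Proof of the Gaussian approximation.

Fix $m\in\mathbb N$. For $0\le j\le k-m$ put

$$\Delta_j(y):=k\big(Z_{j+m}(y)-Z_j(y)\big).$$

We need adapted versions of the event in Proposition 5.4. Let $E'_j\in\mathcal F_{j+m}$ be the event that $\eta$ restricted to the times $[s_j,s_{j+m}]$ is $k$-regular and that (d) holds for this $j$ and all $I\subset[s_j,s_{j+m}]$. This event depends only on the catalyst. Let $E_j\in\mathcal F_j$ be the event that (a) and (c) hold for this $j$ at $s=s_j$ and that $\mathbb P(E'_j\mid\mathcal F_j)\ge1-1/k$.

Let $\Omega_k$ be the intersection of all $E_j$ with the event of Proposition 5.4. By Markov's inequality, $\mathbb P(\Omega_k)\ge1-e^{-4k}$.

LEMMA 6.1 (One block of scales). *Fix $m,N,R$. On $E_j$, with $z=Z_j(x)$,*

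$$\mathbb E\Big[\exp\Big\{\sum_{l=1}^N\theta_l\cdot\Delta_j(x+r_j\zeta_l)\Big\}\mathbf 1_{E'_j}\,\Big|\,\mathcal F_j\Big]=\mathbb E_W\exp\Big\{\sum_{l=1}^N\theta_l\cdot\Sigma(z)W(\zeta_l)\Big\}+o(1)$$

*as $k\to\infty$. The error is uniform in the configuration, in $a,b,j$, and in $|x|\le k$ and $|\zeta_l|,|\theta_l|\le R$.*

PROOF. It suffices to consider sequences of configurations along which $z$, $\zeta_l$ and $\theta_l$ converge. Constants may depend on $m,N,R$.

STEP 1 (The reactant in a fixed medium). Condition on $\mathcal F_j$ and on a catalyst in $E'_j$. Apply Lemma 5.1 on $[s_j,s_{j+m}]$ with

$$\varphi=k^{-3}\sum_l\theta_{l,2}\,p_{\tau_{j+m}}(\cdot-x-r_j\zeta_l).$$

Here $\lambda\le Ck^{-3}$ and $\Gamma\le Ck^2$, so the third-order error is $O(k^{-9}k^4k^4)=O(1/k)$.

Rescale space about $x$ by $r_j$ and time about $s_j$ by $\tau_j$. Let $\mu_k$ and $\eta_k$ be the images of $X_{s_j}/(k^4\tau_j)$ and $\eta/(k^2\tau_j^2)$. The quadratic term is

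$$\int\mu_k(dy)\int_{(0,1-e^{-2m}]\times\mathbb R^2}p_t(y'-y)\,\hat h(t,y')^2\,\eta_k(dt,dy'),\tag{6.1}$$

where $\hat h(t,y')=\sum_l\theta_{l,2}\,p_{1-t}(y'-\zeta_l)$. By (c) and (d), $\mu_k\to z_2\,dy$ and $\eta_k\to z_1\,dt\,dy'$ vaguely. By (a), $\mu_k(q_1)\le L$. The integrand is at most

$$Ce^{-c(|y|^2+|y'|^2)}q_t(y'-y)\,q_{1-t}(y')^2.$$

Lemma 5.2(ii) therefore shows that the regions $t\le\varepsilon$ and $|y|+|y'|\ge1/\varepsilon$ contribute at most $C\sqrt\varepsilon$, uniformly in $k$. On the remaining region the integrand is continuous. Thus (6.1) converges to

$$z_1z_2\iint\hat h^2\,dy'\,dt=\frac{z_1z_2}{2\pi}\sum_{l,l'}\theta_{l,2}\theta_{l',2}\,\Phi_m(\zeta_l-\zeta_{l'}).$$

STEP 2 (Averaging over the catalyst). This limit does not involve the catalyst after time $s_j$. It remains to take the conditional expectation of the catalyst factor. The argument of Step 1, with Lebesgue branching measure, $\lambda\le C/k$ and $\Gamma\le C$, shows that the logarithm of this expectation tends to

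$$\frac{z_1}{2\pi}\sum_{l,l'}\theta_{l,1}\theta_{l',1}\,\Phi_m(\zeta_l-\zeta_{l'}).$$

Inserting $\mathbf 1_{E'_j}$ changes the expectation by $O(k^{-1/2})$, by Cauchy–Schwarz and the same estimate for $2\theta$. The sum of the two quadratic forms is the logarithm of the stated Gaussian transform. $\square$

REMARK 6.1. Convergence of these transforms for all $\theta$ gives convergence in law with bounded exponential moments. So the exponential in Lemma 6.1 may be replaced by any 1-Lipschitz function $f$ of the $N$ increments, uniformly over such $f$ with $|f(0)|\le R$.

## 7. Proof of the upper bound (Proposition 4.2).

PROOF OF PROPOSITION 4.2. Take $m=1$. For a step function $\theta:[0,1]\to\mathbb R^2$ let

$$J_k(x):=\sum_{j<k}\Big(\theta(j/k)\cdot\Delta_j(x)-\tfrac18\big|\Sigma(Z_j(x))\theta(j/k)\big|^2\Big).$$

Iterating Lemma 6.1 gives $\mathbb E[e^{J_k(x)};\Omega_k]\le e^{o(k)}$. A grid of mesh $r_k/k$ in $\{|x|\le k\}$ has $e^{2k+o(k)}$ points. By Borel–Cantelli, almost surely $\Omega_k$ holds for all large $k$, and the maximum of $J_k$ over the grid is at most $(2+o(1))k$. This holds simultaneously for all $\theta$ with rational values and breakpoints.

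By (5.2) we may assume that the $x_n$ are grid points. By Proposition 5.4(b), a subsequence of the paths converges uniformly to a continuous $\gamma$ with $\gamma(0)=0$. It satisfies

$$\int\theta\cdot d\gamma-\frac18\int|\Sigma(\gamma)\theta|^2\,dt\le2$$

for all step functions $\theta$. Optimizing over multiples of $\theta$ gives $|\int\theta\cdot d\gamma|\le\|\Sigma(\gamma)\theta\|_{L^2}$. By the Riesz representation theorem, $d\gamma=\Sigma(\gamma)f\,dt$ with $\|f\|_{L^2}\le1$. $\square$

We next relate admissible paths to $\mathcal K$.

LEMMA 7.1 (The Grushin ball).

(i) *Every admissible path ends in $\mathcal K$.*

(ii) *Every point of $\mathcal K$ is a limit of points $z\in Q$ for which $\limsup_{Q\ni z_0\to0}d(z_0,z)<1$.*

PROOF. (i) Differentiating $\sqrt{\gamma_i+\varepsilon}$ and letting $\varepsilon\downarrow0$ shows that the coordinates $u,w$ of $\gamma$ are absolutely continuous, with $|u'|\le|f_1|$ and $|w'|\le u|f_2|$. Let $0<\alpha<\pi$. Expanding $\int(u'-\alpha\cot(\alpha t)u)^2\,dt\ge0$ gives

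$$\alpha\cot\alpha\;u(1)^2\le\int(u'^2-\alpha^2u^2)\,dt.$$

Also $2\alpha w(1)\le\int(\alpha^2u^2+f_2^2)\,dt$. Adding the two, we find

$$\alpha\cot\alpha\;u(1)^2+2\alpha w(1)\le1.$$

We have $u(1)\le1$. If $0<u(1)<1$, the choice $u(1)=\sin\alpha/\alpha$ gives the bound defining $\mathcal K$. The cases $u(1)=1$ and $u(1)=0$ follow by letting $\alpha\downarrow0$ and $\alpha\uparrow\pi$.

(ii) For $0<\alpha<\pi$ and $0<\kappa\le1$, the curve

$$u(t)=\frac{\sin\alpha t}{\alpha},\qquad w(t)=\kappa\,\frac{2\alpha t-\sin2\alpha t}{4\alpha^2},\qquad0<t\le1,$$

lies in $Q$ and has speed at most one. The endpoints of these curves are dense in $\mathcal K$. Take $z$ on such a curve at a time $t<1$ close to one. Any two points with $u\le\varepsilon$ and $w\le\varepsilon^2$ are at distance at most $3\varepsilon$, since they can be joined through the line $u=\varepsilon$. So the upper limit is at most $t$. $\square$

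## 8. Proof of the lower bound (Proposition 4.3).

We first show that the Gaussian field comes close to every value in the disc of radius $m$.

LEMMA 8.1 (Range of the Gaussian field). *For every $\varepsilon>0$ and all large $m$ there is $\Lambda\subset[0,1]^2$ with $|\Lambda|\le e^{2m}$ such that*

$$\mathbb E\min_{\zeta\in\Lambda}|W(\zeta)-v|\le\varepsilon m\qquad\text{for all }|v|\le m.$$

PROOF. Fix a large integer $N$ and put $n=\lfloor m/\log N\rfloor$. For $1\le M\le N/2$ let $\kappa=(\log M/\log N)^{1/2}$ and

$$\Lambda_M:=\Big\{\sum_{l=1}^n2d_lN^{-l}:d_l\in\{0,\dots,M-1\}^2\Big\}.$$

Then $|\Lambda_M|\le e^{2\kappa^2m}$. Each $|W(\zeta)|^2$ is exponential with mean $m/2$, so

$$\mathbb E\max_{\Lambda_M}|W|^2\le\kappa^2m^2+m/2.$$

Let $\mathbf e$ be a unit vector and $Y=\mathbf e\cdot W$. Two points whose digits first differ in position $l$ are at least $N^{-l}$ apart. For them $\Phi_m\le l\log N+C$, and hence

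$$\mathbb E\big(Y(\zeta)-Y(\zeta')\big)^2\ge\tfrac12\big((n-l)\log N-C\big).$$

Let $V$ be the Gaussian branching random walk on the tree of digits with step variance $\frac14\log N$. Its corresponding mean square difference is $\frac12(n-l+1)\log N$. Add to $Y$ independent centered Gaussian variables of variance $\frac14(\log N+C)$, one at each point. The Sudakov–Fernique inequality then gives

$$\mathbb E\max_{\Lambda_M}Y\ge\mathbb E\max V-C\sqrt{m\log N}.$$

Following the largest of the $M^2$ steps in each generation shows that $\mathbb E\max V\ge n\sqrt{\log N}(\sqrt{\log M}-C)$. For large $m$ we obtain $\mathbb E\max Y\ge\kappa m-Cm/\sqrt{\log N}$. At the maximizer $\zeta^*$ of $Y$,

$$\mathbb E|W(\zeta^*)-\kappa m\mathbf e|^2\le2\kappa^2m^2+m/2-2\kappa m\,\mathbb E\max Y\le Cm^2/\sqrt{\log N}.$$

As $N\to\infty$, the available values of $\kappa$ become dense in $[0,1]$. Take $\Lambda=\Lambda_{\lfloor N/2\rfloor}$. $\square$

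PROOF OF PROPOSITION 4.3. Condition on $\mathcal F_i$. We may assume that $Z_i(x)\in\mathcal C$ and $d(Z_i(x),z)\le(j-i)/k-\varepsilon$, since otherwise we can take $y=x$.

STEP 1 (The target curve). Using a finite net in $\mathcal C$, choose a compact $\mathcal C'\subset Q$ in which any two points of $\mathcal C$ are joined by a piecewise smooth curve whose length exceeds their distance by at most $\varepsilon/2$. Let $\gamma:[0,(j-i)/k]\to\mathcal C'$ be such a curve from $Z_i(x)$ to $z$, run at constant speed. This speed is at most $1-\varepsilon/2$. For a block length $m$ put

$$n=\lfloor(j-i)/m\rfloor,\qquad j_l=i+lm,\qquad\gamma^{(l)}=\gamma(lm/k),\qquad v_l=k(\gamma^{(l+1)}-\gamma^{(l)}).$$

By uniform continuity there is $\varepsilon_1\in(0,\varepsilon/2]$, depending only on $\mathcal C'$ and $\varepsilon$, such that for fixed $m$ and large $k$,

$$|z'-\gamma^{(l)}|\le\varepsilon_1\quad\Longrightarrow\quad z'\in Q\ \text{ and }\ |\Sigma(z')^{-1}v_l|\le m.\tag{8.1}$$

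Let $C_1\ge1$ bound $\|\Sigma\|$ on $[0,L]^2$. Choose $m\ge2$ so large that $2(C_1^2+3)/\sqrt m\le\varepsilon_1/4$ and that Lemma 8.1 holds with error $\varepsilon_1/(12C_1)$. Let $\Lambda$ be the set it provides.

STEP 2 (Selection of the points). Put $x_0=x$. Choose $x_{l+1}\in x_l+r_{j_l}\Lambda$ to minimize $|\Delta_{j_l}(x_{l+1})-v_l|$, and call the minimum $e_l$. For $l'\ge l$ we have $|x_{l'}-x_l|\le2r_{j_l}$. Let $e_l'$ equal $e_l$ on the event

$$E_{j_l}\cap E'_{j_l}\cap\{|Z_{j_l}(x_l)-\gamma^{(l)}|\le\varepsilon_1\},$$

and zero otherwise. By (8.1), Lemma 8.1 and Remark 6.1,

$$\mathbb E[e'_l\mid\mathcal F_{j_l}]\le\varepsilon_1m/12+o(1),\qquad\mathbb E[\exp(e'_l)\mid\mathcal F_{j_l}]\le C(m).$$

For a small fixed $\lambda>0$ it follows that $\mathbb E[\exp(\lambda e'_l)\mid\mathcal F_{j_l}]\le\exp(\lambda\varepsilon_1m/6)$. Hence, outside an event of probability $e^{-ck}$,

$$\sum_{l<n}e'_l\le\varepsilon_1k/4.\tag{8.2}$$

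STEP 3 (Later choices preserve earlier increments). Fix $n'\le n$ and a deterministic sequence $x_0,\dots,x_{n'}$ with $x_0=x$ and $x_{l+1}\in x_l+r_{j_l}\Lambda$. Put

$$\mathcal R:=\sum_{l<n'}\big(\Delta_{j_l}(x_{n'})-\Delta_{j_l}(x_{l+1})\big).$$

In units of $r_{j_l}$, the two points in the $l$th term are within $2e^{-m}$ of each other. For $|\zeta|\le2e^{-m}$ we have $\Phi_m(0)-\Phi_m(\zeta)\le1/2$. Iterating Lemma 6.1 therefore gives, for each signed coordinate vector $\mathbf e$,

$$\mathbb E\big[\exp(\sqrt m\,\mathbf e\cdot\mathcal R)\mathbf 1_{\Omega_k}\,\big|\,\mathcal F_i\big]\le\exp(n'mC_1^2)\le\exp(C_1^2k).$$

There are at most $(k+1)e^{2k}$ such sequences. So on $\Omega_k$, outside an event of probability $Cke^{-k}$, all of them satisfy

$$|\mathcal R|\le2(C_1^2+3)k/\sqrt m\le\varepsilon_1k/4.\tag{8.3}$$

This includes the sequence selected in Step 2.

STEP 4 (Conclusion). For the selected sequence,

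$$Z_{j_{n'}}(x_{n'})-\gamma^{(n')}=Z_i(x_{n'})-Z_i(x)+\frac1k\sum_{l<n'}\big(\Delta_{j_l}(x_{l+1})-v_l\big)+\frac{\mathcal R}{k}.$$

Assume $\Omega_k$, (8.2) and (8.3). By induction on $n'$, we have $e_l=e'_l$ for $l<n'$, and by (5.2) the left side has norm at most $2k^{-1/4}+\varepsilon_1/2\le\varepsilon_1$. Take $y=x_n$. Since $j-j_n<m$, Proposition 5.4(b) gives $|Z_j(y)-z|\le\varepsilon_1+o(1)\le\varepsilon$. $\square$

## 9. Proofs of the limit shape and of the existence of hot spots (Theorems 1 and 2).

Proposition 4.3 needs a starting point at which both densities are already high. Let $\delta_0=10^{-3}$. For $0<\delta\le\delta_0$, call $x$ a *$\delta$-seed of level $j$* if

$$A_j(x)\ge\delta j^2,\qquad B_j(x)\ge\delta^3j^4.$$

LEMMA 9.1 (Seeds persist). *Fix $\delta$. There is $c>0$ such that the following holds for large $j$, all $a\le j^2$ and $b\le j^4$, and every compact $D\subset B(0,j/2)$. Outside an event of probability $e^{-cj}$, if $D$ contains a $\delta$-seed of level $j$, then its closed $6r_j$-neighborhood contains $\delta$-seeds of all levels $2^nj$.*

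PROOF. Take $k=2j$. On the event of Proposition 5.4, a seed $x$ has $Z_j(x)\in\mathcal C:=[\delta^3/16,L]^2$. Raise the first coordinate to $2\delta$ if it is smaller, and then raise the second to $2\delta^3$ if it is smaller. The resulting point $z$ is at distance at most $\sqrt{2\pi\delta}+\sqrt\pi\,\delta<1/4$ from $Z_j(x)$. Proposition 4.3 with $\varepsilon=\delta^3$ produces a $\delta$-seed of level $2j$ within $3r_j$ of $x$. Iterate, and sum the error probabilities. $\square$

LEMMA 9.2 (Seeds exist). *For all $a,b>0$ there is $\delta>0$ such that, with positive probability, $\overline B(0,2)$ contains $\delta$-seeds of infinitely many levels.*

PROOF. We start from large initial densities and reduce them one at a time by the branching property.

STEP 1 (Reducing the catalyst). Let $N=\lfloor j^2/a\rfloor$, and start the pair with densities $(Na,j^4)$. By the variances in Section 3.3 and Chebyshev's inequality, the origin is a $\delta_0$-seed of level $j$ with probability tending to one. Using Lemma 9.1, fix $j$ so large that, with probability at least $1/2$, the unit disc contains $\delta_0$-seeds of all levels $i=2^nj$.

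This catalyst is a sum of $N$ independent catalysts of initial density $a$. With $\delta_1=\delta_0/N$, a catalyst of initial density $a$ therefore satisfies

$$\mathbb P\Big\{\max_{|x|\le1}A_i(x)\ge\delta_1i^2\Big\}\ge\frac1{2N}\qquad\text{for every }i=2^nj.$$

STEP 2 (Adding a dense reactant). For such an $i$ let $M=\lfloor i^4/b\rfloor$, and start with densities $(a,Mb)$. Let $x$ maximize $A_i$ on the closed unit disc. Given $\rho$, the variable $B_i(x)$ has mean $Mb$ and variance

$$2Mb\int_{[0,s_i]\times\mathbb R^2}p_{1-s}(y-x)^2\,\eta(ds,dy).$$

If $\eta$ is $i$-regular, this is at most $Ci^7$, as one sees by integrating Lemma 5.2(ii) over $y$. So $B_i(x)\ge i^4/2$ with probability tending to one. Using Lemma 9.1, fix $i$ so large that, with probability at least $1/(4N)$, the disc $\overline B(0,2)$ contains $\delta_1$-seeds of all levels $2^ni$.

STEP 3 (Reducing the reactant). Given $\rho$, this reactant is a sum of $M$ independent reactants of initial density $b$. Put $\delta=\delta_1M^{-1/3}$. A $\delta_1$-seed for the sum is a $\delta$-seed for at least one summand. For initial densities $(a,b)$, the disc thus contains a $\delta$-seed of level $2^ni$ with probability at least $1/(4NM)$, for every $n$. The probability that this happens for infinitely many $n$ is at least as large. $\square$

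PROOF OF THEOREM 2. Put $k=\lfloor\log1/r\rfloor$. By Proposition 5.4(c), the pair in the theorem differs from $Z^k_k(x)$ by $o(1)$, uniformly on bounded sets. By Proposition 4.2 and Lemma 7.1(i), all its limit points lie in $\mathcal K$.

For the reverse inclusion, call a closed disc *rational* if its center and radius are rational. We claim that almost surely the following holds.

$(*)$ *If a rational disc $D_0$ contains $\delta$-seeds of infinitely many levels, for some $\delta$, and $D\supset D_0$ is open, then $\inf_{x\in D}|Z^k_k(x)-z|\to0$ for all $z\in\mathcal K$.*

It suffices to treat rational $\delta$ and countably many points $z$ as in Lemma 7.1(ii). Choose a rational disc $D_1\subset D$ containing $D_0$ in its interior. By Lemma 9.1 and Borel–Cantelli, there is $j$ such that $D_1$ contains $\delta$-seeds of all levels $2^nj$. For all small $t_0,\varepsilon>0$,

$$d(z_0,z)\le1-t_0-\varepsilon\qquad\text{whenever }z_0\in Q,\ |z_0|\le2L\sqrt{t_0}.$$

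For each large $k$, the disc $D_1$ contains a seed $x$ of some level $i\in(t_0k/2,t_0k]$. Then $Z^k_i(x)$ lies in a compact subset of $Q$ that does not depend on $k$. By Proposition 5.4(b), its norm is at most $2L\sqrt{t_0}$.

Apply Proposition 4.3, with final level $k$, to the first seed in $D_1$ of each level in this range. The errors $ke^{-ck}$ are summable. So for all large $k$ there is $y\in D$ with $|Z^k_k(y)-z|\le\varepsilon$. This proves $(*)$.

Finally suppose that $D$ meets $\mathcal H_1$. Choose a rational disc $D_0\subset D$ with a hot point in its interior. By Proposition 4.2, there are $k_n\to\infty$ and $x_n\in D_0$ whose paths converge to an admissible $\gamma$ with $\gamma_2(1)>0$. Since $\gamma_2'=2\sqrt{\gamma_1\gamma_2/\pi}\,f_2$, we have $\gamma(t)\in Q$ for some $t>0$. For some $\delta>0$ and all large $n$, the point $x_n$ is then a $\delta$-seed of level $\lfloor tk_n\rfloor$. Thus $(*)$ applies. $\square$

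PROOF OF THEOREM 1. By Theorem 2, every neighborhood of a hot point has positive catalyst mass. By Lemma 9.2, $(*)$ and compactness, $\mathbb P\{\mathcal H_1\ne\varnothing\}>0$. This is a translation-invariant event of $X_1$. It has probability one once we show that $X_1$ is mixing.

Let $f,g\ge0$ be continuous with compact support. The log-Laplace solutions are subadditive, and so

$$0\le v_f+v_g-v_{f+g}\le2G(v_fv_g).$$

It follows that

$$0\le\operatorname{Cov}\big(e^{-X_1(f)},e^{-X_1(g)}\,\big|\,\rho\big)\le2b\int_{[0,1]\times\mathbb R^2}P_{1-s}f\;P_{1-s}g\;d\eta.$$

The mean of the right side tends to zero as $g$ is translated to infinity. The covariance of the two conditional expectations also tends to zero. Indeed, they are bounded functions of $\rho$ that commute with translations, and $\rho$ is mixing because it is built from a homogeneous Poisson process of clusters. Hence $X_1$ is mixing.

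The last assertion follows by covering the plane with countably many translates of the open set. $\square$

## 10. Proof for the height of the density (Theorem 3).

The remaining ingredient is that a moderately thin catalyst has holes at a slightly finer scale.

LEMMA 10.1 (Holes in the catalyst). *Fix a sufficiently small $\varepsilon>0$. Let $k$ be large, $j=\lfloor(1-\varepsilon)k\rfloor$, and let $x$ be $\mathcal F_j$-measurable. Put $D'=B(x,\sqrt k\,r_j)$. On the event that*

$$\rho_{s_j}\big(p_{4\tau_j}(\cdot-y)\big)\le2\varepsilon^4k^2\qquad\text{for all }y\in D',\tag{10.1}$$

*the conditional probability, given $\mathcal F_j$, that no $y\in D'$ has $\operatorname{dist}_1(y)\ge r_k$ is at most $C/k$.*

PROOF. Put $n=k-j$, so that $n\ge\varepsilon k$.

STEP 1 (One cylinder). Consider clusters started at a time $s\le1-2\tau_k$. Let $U_y$ be the measure of those that charge $(1-\tau_k,1+\tau_k)\times B(y,r_k)$, as a function of the starting time and point. By (3.2) and the survival formula, there are absolute constants $f_0$ and $C_2\ge2$ such that

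$$U_y\le f_0\,p_{\sigma_0}(\cdot-y)\quad\text{at }s=1-2\tau_k,\qquad\sigma_0:=C_2\tau_k.$$

Use the time variable $\sigma=\sigma_0+1-2\tau_k-s$. By the Markov property, $\partial_\sigma U_y=\frac12\Delta U_y-U_y^2$ for $\sigma>\sigma_0$.

Let $c_1=1/500$, $c_2=c_1\wedge(4f_0)^{-1}$, $f=(f_0^{-1}+c_2\log(\sigma/\sigma_0))^{-1}$ and $\zeta=(\cdot-y)/\sqrt\sigma$. The function $\bar U=p_\sigma(\cdot-y)(f+c_1f^2|\zeta|^2)$ satisfies

$$\Big(\partial_\sigma-\frac12\Delta\Big)\bar U+\bar U^2\ge\frac{p_\sigma(\cdot-y)f^2}{\sigma}\Big[-c_2-2c_1+c_1(1-2c_2f)|\zeta|^2+p_1(\zeta)\Big].$$

The bracket is nonnegative: if $|\zeta|^2\ge6$ its third term is at least $3c_1$, and otherwise its last term is. By comparison,

$$U_y\le\frac{C\,p_{2\sigma}(\cdot-y)}{1+\log(\sigma/\sigma_0)}.\tag{10.2}$$

STEP 2 (Two cylinders). Let $g$ be the measure of the clusters that charge the cylinders at both $y$ and $y'$. Then $0\le g\le U_y\wedge U_{y'}$, and $U_y+U_{y'}-g$ solves the same equation as $U_y$. Hence

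$$\partial_\sigma g\le\tfrac12\Delta g+2U_yU_{y'}.$$

Put $h=|y-y'|$ and $\bar y=(y+y')/2$. The time $s_j$ corresponds to some $\sigma_1\in[\tau_j,2\tau_j]$. We use $g\le\sqrt{U_yU_{y'}}$ at $\sigma_0$, together with (10.2) and the identity

$$p_{2\sigma}(\cdot-y)\,p_{2\sigma}(\cdot-y')=p_{4\sigma}(y-y')\,p_\sigma(\cdot-\bar y).$$

Duhamel's formula then gives

$$g(\sigma_1,\cdot)\le Cp_{\sigma_1}(\cdot-\bar y)\Big[e^{-h^2/8\sigma_0}+\int_{\sigma_0}^{\sigma_1}\frac{e^{-h^2/8\sigma}}{(1+\log(\sigma/\sigma_0))^2}\,\frac{d\sigma}{\sigma}\Big].$$

Let $\Psi(t)=(1+\log^+(1/t))e^{-t^2/32}$. Suppose first that $h\ge e^{-n/2}r_j$, and split the integral at $e^{-3n/2}\tau_j$. The lower part and the first term are at most $C\exp(-e^{n/2}/16)\Psi(h/r_j)$. In the upper part the denominator is at least $cn^2$. So the bracket is at most $Cn^{-2}\Psi(h/r_j)$.

If $h<e^{-n/2}r_j$, then $\Psi(h/r_j)\ge cn$, and we use $g\le U_y$ and (10.2) instead. In both cases (10.1) gives, for small $\varepsilon$,

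$$\rho_{s_j}\big(g(\sigma_1,\cdot)\big)\le C\varepsilon^2\Psi(h/r_j)\le\Psi(h/r_j).$$

STEP 3 (Second moment). Let

$$V:=\frac1{|D'|}\int_{D'}\mathbf 1\{\operatorname{dist}_1(y)\ge r_k\}\exp\big\{\rho_{s_j}(U_y(\sigma_1,\cdot))\big\}\,dy.$$

By the Poisson representation, $\mathbb E[V\mid\mathcal F_j]=1$, and the conditional second moment is the average of $\exp\rho_{s_j}(g)$ over $D'\times D'$. Hence

$$\operatorname{Var}(V\mid\mathcal F_j)\le\frac1{\pi k}\int_{\mathbb R^2}\big(e^{\Psi(|y|)}-1\big)\,dy\le\frac Ck.$$

Chebyshev's inequality gives $\mathbb P(V=0\mid\mathcal F_j)\le C/k$. $\square$

PROOF OF THEOREM 3. Almost surely the estimates of Proposition 5.4 hold for all large $k$.

STEP 1 (From averages to the density). Let $x\in D$ with $\operatorname{dist}_1(x)\ge r_k$. Then $\xi$ is a nonnegative solution of the heat equation on $(1-\tau_k,1+\tau_k)\times B(x,r_k)$. The parabolic Harnack inequality and Proposition 5.4(a) at time $1+\tau_k/2$ give

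$$\xi\le Ck^4\qquad\text{on }[1-\tau_k/2,1]\times B(x,r_k/2).$$

The interior gradient estimate then gives $|\nabla\xi_1|\le Ck^4/r_k$ on $B(x,r_k/4)$. So $\xi_1(x)$ differs by $O(k^3)$ from its average over $B(x,r_k/k)$. This disc has zero $\rho_1$-mass, by continuity of $\rho$. Proposition 5.4(c) yields

$$\big|\big(0,k^{-4}\xi_1(x)\big)-Z^k_k(x)\big|\le2k^{-1/4}.\tag{10.3}$$

The upper bound now follows from Proposition 4.2, Lemma 7.1(i) and (2.2), by taking $k=\lceil\log1/r\rceil$.

STEP 2 (The lower bound). Fix a small $\varepsilon>0$ and a rational disc $D_1\subset D$ whose interior meets $\mathcal H_1$. Let $j=\lfloor(1-\varepsilon)k\rfloor$. By Theorem 2 at level $j$, for all large $k$ there is $x\in D_1$ with

$$A_j(x)\le\varepsilon^4k^2,\qquad B_j(x)\ge\Big(\frac1{4\pi^4}-\varepsilon\Big)j^4.$$

The first such point is $\mathcal F_j$-measurable.

We check (10.1). Its left side equals $P_{3\tau_j}A_j(y)$. By (5.2), $A_j\le\varepsilon^4k^2+2k^{7/4}$ on $B(x,kr_j)$. By (2.1) and Proposition 5.4(a), $A_j(y')\le Ck^2(1+|y'-x|/r_j)^4$ everywhere. The complement of $B(x,kr_j)$ therefore contributes $o(1)$, and (10.1) holds for large $k$.

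Apply Lemma 10.1 along $k=\lceil(1+\varepsilon)^l\rceil$, $l\in\mathbb N$, where its error probabilities are summable. Almost surely, for all large $k$ in this sequence, there is $y\in B(x,\sqrt k\,r_j)\subset D$ with $\operatorname{dist}_1(y)\ge r_k$. By (5.2), Proposition 5.4(b) and (10.3),

$$\xi_1(y)\ge\Big(\frac1{4\pi^4}-C\sqrt\varepsilon\Big)k^4.$$

The supremum in the theorem is monotone in $r$. So the lower limit over all $r\downarrow0$ is at least $(1+\varepsilon)^{-4}\big((4\pi^4)^{-1}-C\sqrt\varepsilon\big)$. Let $\varepsilon\downarrow0$ along a sequence. There are only countably many rational discs, so the conclusion holds for all $D$ simultaneously. $\square$
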